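# Avoshifts are nondeterministic cellular automata in every generic direction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salo proved that every avoshift on $\mathbb Z^d$ is, after blocking, the two-sided spacetime of a nondeterministic cellular automaton in a sufficiently slanted direction. We prove this for every rational direction outside a finite union of rational hyperplanes, with one finite list of local rules serving all directions. Every such union occurs as the exceptional set.

We also show that the structure theorem fails on polycyclic groups: every group $\mathbb Z^2\rtimes_M\mathbb Z$ with $M$ hyperbolic carries an avoshift without periodic points. Finally, we answer Salo's two questions about full shift factors.

## 1. Introduction

### 1.1 Definitions

Let $G$ be a countable group, $A$ a finite alphabet, and $X\subset A^G$ a nonempty subshift for the action $(gx)_{g'}=x_{g^{-1}g'}$. A *pattern* is an element of $A^U$, where $U\subset G$ may be infinite. It is *valid* if it extends to a point of $X$.

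For $D\subset G\setminus\{1\}$ and $x\in X$, the *follower set* is
$$F_D(x)=\{y_1: y\in X,\ y|_D=x|_D\}.$$
The subshift is *avo* for $D$ if $F_C=F_D$ for some finite $C\subset D$. It is *uni* for $D$ if $|F_D|$ is constant. Following [S1, S2], we use two families of sets $D$.

* A set $U\subset\mathbb Z^d$ is *convex* if $U=\operatorname{conv}(U)\cap\mathbb Z^d$. A *convex avoshift* is avo for every $D\not\ni0$ such that $D$ and $D\cup\{0\}$ are convex. *Convex unishifts* are defined likewise.
* Let $1=G_0\lhd\dots\lhd G_n=G$, where $G_i/G_{i-1}$ is infinite cyclic and generated by $t_i$. Such a group is *poly-$\mathbb Z$*, or strongly polycyclic. An *inductive interval* is a set $\bigcup_i t_i^{I_i}G_{i-1}$, where each $I_i$ is one of $\emptyset$, $[1,j]$, $[1,\infty)$, $[-j,-1]$, $(-\infty,-1]$. On these groups, "avoshift" and "unishift" refer to inductive intervals.

A *nondeterministic cellular automaton* (NCA) on a subshift $Y\subset\Sigma^{\mathbb Z^{d-1}}$ is given by a finite $W\subset\mathbb Z^{d-1}$ and a map $f$ from $\Sigma^W$ to the nonempty subsets of $\Sigma$. The *successors* of $y\in Y$ are all $y'$ with $y'_v\in f(y|_{v+W})$ for every $v$, and they are required to lie in $Y$. The *spacetime* consists of all bi-infinite sequences in $Y$ in which each term is a successor of the previous one. It is *two-sided* if its time reversal is also an NCA spacetime.

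Given a primitive $w\in\mathbb Z^d$, choose a basis $b_1,\dots,b_d$ with $w\cdot b_i=0$ for $i<d$ and $w\cdot b_d=1$. A spacetime *in direction $w$* is a spacetime in these coordinates. The *$k$-blocking* replaces $x_v$ by $(x_v,x_{v+b_d},\dots,x_{v+(k-1)b_d})$.

### 1.2 Previous results

Salo [S1] proved that avoshifts on polycyclic groups are shifts of finite type (SFTs), and that local validity implies validity on inductive intervals.

The main theorem of [S2] says that a blocking of a convex avoshift is a two-sided NCA spacetime over a lower-dimensional avoshift. It is proved for directions with $0<w_1\ll\dots\ll w_d$. Applying it in different bases gives infinitely many cones of directions, with no common bound on the rules. Salo deduces that convex avoshifts have periodic points, and that convex unishifts have dense periodic points and equal entropy full shift factors.

To my knowledge these are the best results to date, and the questions from [S2] answered below have remained open.

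### 1.3 New results

Put $B_r=[-r,r]^d\cap\mathbb Z^d$. For $w\in\mathbb R^d\setminus\{0\}$, put $H_w=\{v\in\mathbb Z^d:w\cdot v<0\}$. A pattern is *$r$-valid* if its restriction to every set of $\ell^\infty$-diameter at most $r$ is valid. Call $w$ *$r$-generic* if $w\cdot u\ne0$ for all $u\in B_r\setminus\{0\}$.

**Theorem A.** *Let $X\subset A^{\mathbb Z^d}$ be a convex avoshift, $d\ge2$. There is a single $r$ with the following properties.*

1. *Every $r$-valid pattern on the lattice points of a half-space or a Euclidean ball is valid. Normals, centres and radii may be arbitrary real data.*
2. *The function $F_{H_w}$ depends only on the signs of the numbers $w\cdot u$, $u\in B_r$. If $w$ is $r$-generic, then $F_{H_w}=F_{H_w\cap B_r}$.*
3. *For every $r$-generic primitive $w\in\mathbb Z^d$ and every $k\ge r\|w\|_1$, the $k$-blocking of $X$ is a two-sided NCA spacetime in direction $w$ over a $(d-1)$-dimensional convex avoshift $Y$. New symbols are chosen by the rules $F_{H_{\pm w}\cap B_r}$. If $X$ is a convex unishift, so is $Y$, and both rules offer a constant number of choices.*

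*Conversely, for every finite union $\mathcal H$ of rational linear hyperplanes there is a convex unishift that is conjugate to an NCA spacetime in the primitive direction $w$ if and only if $w\notin\mathcal H$.*

For $d=2$, all but finitely many rational directions therefore work. Since $Y$ is a convex avoshift, part 3 can be iterated. (It is also stated in [S2] that convex blockings of convex avoshifts are convex avoshifts. We neither use nor reprove that statement.)

By part 2, the set of $w$ for which $x|_{H_w}$ always determines $x_0$ is a finite union of relatively open rational polyhedral cones. This is a non-algebraic analogue of the polyhedrality theorem of Bieri and Groves [BG]; see [ELMW] for the dynamical setting.

Part 1 cannot be extended to all convex sets, which is what [S2, Question 3] asks. In the unishift consisting of two constant points, the convex set $\{0,(n,1)\}\subset\mathbb Z^2$ carries an invalid $r$-valid pattern whenever $n>r$.

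**Theorem B.** *Let $M\in\mathrm{GL}_2(\mathbb Z)$ have no eigenvalue of modulus one. The group $\mathbb Z^2\rtimes_M\mathbb Z$ carries a nonempty avoshift with no finite orbit. No conjugate of it is an NCA spacetime whose time slices are the cosets of $\mathbb Z^2$.*

This answers [S2, Question 4] negatively. Aperiodic SFTs on these groups were known [J]; the new point is the avo property.

**Theorem C.** *Every nonempty SFT $Z$ on $\mathbb Z^d$ is contained in a convex avoshift $\widehat Z$ whose invariant measures are all carried by $Z$ and finitely many fixed points. Consequently, for $d\ge2$:*

* *there are convex avoshifts of arbitrarily large entropy with no nontrivial full shift factor;*
* *the entropies of convex avoshifts are exactly the nonnegative right recursively enumerable numbers.*

This answers [S2, Question 1] negatively.

**Theorem D.** *Every unishift on a poly-$\mathbb Z$ group factors onto a full shift of equal entropy.*

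This answers [S2, Question 6] for poly-$\mathbb Z$ groups. With torsion the statement fails: the binary configurations on $\mathbb Z\times\mathbb Z/2$ that are constant on cosets of $\mathbb Z/2$ form a unishift of entropy $\frac12\log2$.

I do not settle whether avoshifts on the Heisenberg group have periodic points, or whether unishifts on polycyclic groups have dense periodic points.

## 2. Preliminaries

The facts in this section are essentially in [S1]. By compactness, a pattern is valid if all its finite subpatterns are. Also, $F_D(x)$ decreases as $D$ grows, so
$$C\subset C'\subset D'\subset D\ \text{ and }\ F_C=F_D\quad\Longrightarrow\quad F_{C'}=F_{D'}.\tag{1}$$

**Lemma 1.** *$X$ is avo for $D$ if and only if $F_D$ is locally constant on $X$. If $X$ is uni for $D$, it is avo for $D$.*

*Proof.* If $X$ is avo for $D$, then $F_D$ is clearly locally constant. For the other claims, compactness gives for each $x$ a finite $C_x\subset D$ with $F_{C_x}(x)=F_D(x)$. If $y$ agrees with $x$ on $C_x$, then
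$$F_D(y)\subset F_{C_x}(y)=F_D(x).$$
Under either hypothesis, equality holds for all $y$ in a neighbourhood of $x$. Cover $X$ by finitely many such neighbourhoods and take the union of the corresponding sets $C_x$. ∎

We use Dickson's lemma: every sequence in $\mathbb N^d$ has a coordinatewise nondecreasing subsequence. In particular, every subset of $\mathbb N^d$ has finitely many minimal elements.

## 3. Proof of Theorem A

An *order* means a translation-invariant total order $\prec$ on $\mathbb Z^d$. Its *past* is $P=\{v:v\prec0\}$.

We find a finite rule for each order, show that it also works for nearby orders, and use compactness of the space of orders. This plan follows Sikora's proof of the existence of universal Gröbner bases [Si]. A uniformity statement like (2) below is proved for inductive intervals in [S1].

### 3.1 One radius for all orders

**Lemma 2.** *For every order there is a finite $C\subset P$ with the following property. If $U+C\subset U$, and $p\in A^U$ is valid on $v+(C\cup\{0\})$ for each $v\in U$, then $p$ is valid.*

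*Proof.* After changing the signs of coordinates, assume $e_i\succ0$ for all $i$. By Dickson's lemma, $\prec$ then well-orders $\mathbb N^d$.

A lattice point in the convex hull of lattice points is a rational convex combination of them. Clearing denominators shows that $P$ and $P\cup\{0\}$ are convex. For $a\in(\mathbb N\cup\{\infty\})^d$, put
$$D_a=\{v\in P: v_i\ge-a_i\text{ for all }i\}.$$
Then $D_a$ and $D_a\cup\{0\}$ are convex. We claim that there is $\rho$ with
$$F_{D_a\cap B_\rho}=F_{D_a}\qquad\text{for all }a\in\mathbb N^d.\tag{2}$$

Otherwise choose $a^n$ for which (2) fails with $\rho=n$. Pass to a coordinatewise nondecreasing subsequence, with limit $a$. The sets $D_{a^n}$ increase to $D_a$. Choose a finite $C'\subset D_a$ with $F_{C'}=F_{D_a}$. For large $n$ in the subsequence,
$$C'\subset D_{a^n}\cap B_n\subset D_{a^n}\subset D_a,$$
and (1) gives a contradiction.

Put $C=P\cap B_\rho$, and let $U,p$ be as in the statement. The hypotheses are translation invariant, and every finite set has a translate in $\mathbb N^d$. So it suffices to construct a valid $y\in A^{\mathbb N^d}$ that agrees with $p$ on $U\cap\mathbb N^d$.

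We use transfinite recursion along $\prec$, keeping the constructed pattern valid. Validity survives limit stages because it is tested on finite subpatterns. The predecessors of $v$ in $\mathbb N^d$ form the set $v+D_v$.

If $v\notin U$, choose any valid extension to $v$. If $v\in U$, then
$$v+(D_v\cap B_\rho)\subset v+C\subset U,$$
so $y=p$ on $v+(D_v\cap B_\rho)$. By hypothesis, $p_v$ validly extends this subpattern. By (2), it validly extends $y|_{v+D_v}$. Set $y_v=p_v$. ∎

**Proposition 3.** *The following holds for all sufficiently large $r$. For every order, and every $U$ with $U+(P\cap B_r)\subset U$, each $r$-valid pattern on $U$ is valid.*

*Proof.* Identified with their pasts, the orders form a closed subset of $\{0,1\}^{\mathbb Z^d}$. Let $C_\prec$ be given by Lemma 2. The orders whose past contains $C_\prec$ form an open neighbourhood of $\prec$. By compactness, there are finitely many of these sets, $C_1,\dots,C_n$, such that every past contains one of them.

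Let $r$ bound the diameters of all the sets $C_i\cup\{0\}$. Given $P$ and $U$, choose $C_i\subset P$. Then $U+C_i\subset U$. The property of $C_i$ in Lemma 2 does not mention the order, so it applies. ∎

Fix such an $r$. Each $w\ne0$ defines an order: compare values of $w\cdot v$, and break ties lexicographically. The sets $\{w\cdot v<c\}$ and $\{w\cdot v\le c\}$ are closed under adding elements of its past. This proves **part 1 for half-spaces**.

**Lemma 4.** *Let $w\neq0$, and let $L\le\mathbb Z^d$ be a subgroup with $w^\perp\cap B_r\subset L\subset w^\perp$. Put $C=H_w\cap B_r$. For every $E\subset L\setminus\{0\}$,*
$$F_{H_w\cup E}=F_{(L+C)\cup E}.$$

*Proof.* One inclusion follows from $L+C\subset H_w$. For the other, let $x,y\in X$ agree on $(L+C)\cup E$. Let $p$ equal $x$ on $H_w$ and $y$ on $L$.

Consider a subset of $H_w\cup L$ of diameter at most $r$. If it misses $L$, then $p=x$ on it. If it meets $L$, it lies in $L\cup(L+C)$, so $p=y$ on it. Hence $p$ is $r$-valid.

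The set $H_w\cup L$ is a semigroup containing $P\cap B_r$ for the order defined by $w$. By Proposition 3, $p$ is valid. Therefore $y_0\in F_{H_w\cup E}(x)$. ∎

Take $E=\emptyset$ and let $L$ be generated by $w^\perp\cap B_r$. Both $L$ and $C$ depend only on the signs of $w$ on $B_r$, and $L=\{0\}$ for generic $w$. This proves **part 2**.

### 3.2 The cellular automata

Let $w,k$ be as in part 3, and put $C=H_w\cap B_r$. Call $\{w\cdot v=j\}$ *layer $j$*. Let $Y$ be the restriction of $X$ to layers $0,\dots,k-1$, regarded as a $\mathbb Z^{d-1}$-subshift over $A^k$.

Let $y\in Y$, and extend it to $x\in X$. For $v$ in layer $k$, the set $v+C$ lies in the domain of $y$. Independently at each such $v$, choose a symbol that validly extends $y|_{v+C}$.

These symbols and $x|_{\{w\cdot v<k\}}$ form an $r$-valid pattern. Indeed, by genericity, a subset of its domain of diameter at most $r$ contains at most one site $v$ of layer $k$. If it contains one, it lies in $v+(C\cup\{0\})$. By the half-space case of part 1, the pattern is valid. Conversely, every valid extension of $y$ to layer $k$ arises from such choices.

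Define an NCA by discarding the first entry of each column in $A^k$ and appending the chosen symbol. On invalid inputs, define the rule arbitrarily. Then $y'$ is a successor of $y$ exactly when the two overlap to form a valid pattern on $k+1$ layers. In particular $y'\in Y$.

Every set of diameter at most $r$ lies in $k+1$ consecutive layers. So a bi-infinite sequence of successors encodes an $r$-valid configuration, which belongs to $X$ by Proposition 3. The spacetime is therefore exactly the $k$-blocking of $X$. The same argument for $-w$ gives two-sidedness.

We next show that $Y$ is a convex avoshift, working in the basis $b_1,\dots,b_d$. Let $D\not\ni0$ and $D\cup\{0\}$ be convex in $\mathbb Z^{d-1}$. For $0\le j\le k$, put
$$E_j=(D\times[0,k-1])\cup(\{0\}\times[0,j-1]).$$
Each $E_j$ is convex. A lattice point of its convex hull projects into $D\cup\{0\}$. If it projects to $0$, it is a combination of points over $0$ only, since $0\notin\operatorname{conv}D$.

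Apply the avo property of $X$ to the $k$ one-site extensions $E_j\subset E_{j+1}$. It follows that the set of columns over $0$ that validly extend a valid pattern on $E_0$ depends on a fixed finite part of that pattern. By Lemma 1, $Y$ is avo for $D$.

If $X$ is a convex unishift, the number of these columns is a product of $k$ constants. The cardinalities $|F_{H_{\pm w}}|$ are also constant. This proves **part 3**.

### 3.3 Euclidean balls

For $c\in\mathbb R^d$, put
$$D(c)=\{u\in\mathbb Z^d:|u+c|<|c|\}=\{u\in\mathbb Z^d:|u|^2+2c\cdot u<0\}.$$
Both $D(c)$ and $D(c)\cup\{0\}$ are convex. We claim that there is $R$ with $F_{D(c)\cap B_R}=F_{D(c)}$ for all $c$.

Suppose that $c_n$ violates this for $R=n$. Pass to a subsequence along which $c_n\cdot u$ converges in $[-\infty,\infty]$ for every $u\in\mathbb Z^d$. The vectors $u$ with finite limit form a subgroup $L$, which contains all lattice points of its real span.

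Write $c_n=a_n+w_n$, with $a_n$ in that span and $w_n\perp L$. The vectors $a_n$ are bounded, say $2|a_n|\le\rho$. For $u\notin L$ we have $w_n\cdot u\to\pm\infty$. If $L=\mathbb Z^d$, the sets $D(c_n)$ are uniformly bounded, a contradiction. So assume $L\ne\mathbb Z^d$.

If $u\in D(c_n)$ and $w_n\cdot u\ge0$, then $|u|\le\rho$. Each fixed $u\notin L$ eventually satisfies either $w_n\cdot u<0$ or $u\notin D(c_n)$. After passing to a further subsequence, we may therefore assume that:

* $E=D(c_n)\cap L$ and $C=H_{w_n}\cap B_r$ do not depend on $n$;
* $w_n\ne0$ and $w_n^\perp\cap B_r\subset L$;
* $D(c_n)\subset H_{w_n}\cup E$.

By Lemma 4, $F_{H_{w_n}\cup E}=F_{(L+C)\cup E}$ for all $n$. The set $H_{w_n}\cup E$ is convex, and remains so when $0$ is added. Thus this common function is locally constant. By Lemma 1 it equals $F_T$ for some finite $T\subset(L+C)\cup E$.

For $u\in L+C$ we have $c_n\cdot u\to-\infty$. Hence, for large $n$,
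$$T\subset D(c_n)\cap B_n\subset D(c_n)\subset H_{w_n}\cup E.$$
By (1), this contradicts the choice of $c_n$ and proves the claim.

Now let $U$ be the set of lattice points of a ball. Perturb its centre $c$ so that the points of $U$ have distinct distances from $c$ and remain closer to $c$ than all other lattice points. List $U$ by increasing distance. The predecessors of $v$ form the set $v+D(v-c)$. By the claim and induction along the list, every $2R$-valid pattern on $U$ is valid.

Sections 3.1 and 3.2 hold for all large $r$. Replacing $r$ by $\max(r,2R)$ completes parts 1–3.

### 3.4 Sharpness

If $\mathcal H$ is empty, take a full shift. Otherwise write $\mathcal H=\bigcup_i u_i^\perp$ with $u_i\in\mathbb Z^d\setminus\{0\}$. Let $X_i$ consist of the $u_i$-invariant configurations over $\mathbb Z/2$, and put $X=\prod_iX_i$. For each $D$, the follower sets $F_D(x)$ are cosets of one subgroup, so $X$ is a convex unishift.

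If $w\notin\mathcal H$, take $k\ge\max_i|w\cdot u_i|$. In both time directions, each layer is obtained by copying entries from the previous $k$ layers. So the $k$-blocking is a two-sided spacetime.

If $w\in\mathcal H$, then $X$ has distinct points that agree on $H_w$. Suppose a conjugate $X'$ is an NCA spacetime in direction $w$. It also has distinct points that agree on a translate of $H_w$. So its rule offers two choices at some site of some point.

Change that one choice, and in later layers keep the original symbol wherever the input is unchanged. This gives two distinct points that differ at only finitely many sites of each half-space $\{w\cdot v<c\}$. Conjugacy preserves this property. But distinct points of $X$ differ along a whole line $v+\mathbb Zu_i$, a contradiction. Theorem A is proved. ∎

## 4. Proof of Theorem B

Write $G=\mathbb Z^2\rtimes\langle t\rangle$ with $t^{-1}vt=Mv$, and use the series $1<\langle e_1\rangle<\mathbb Z^2<G$. We call $t^kv$ *site $v$ of slice $k$*. The left cosets of $\langle e_1\rangle$ are *rows*.

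We first construct local rules, defined on all inputs, that have no periodic solution. In each slice, tokens trace paths by following the paths of an earlier slice. Hyperbolicity forces every path to have irrational direction, so in a periodic solution all paths are finite. The rules then force the number of paths to at least halve in each generation, which is impossible. In Section 4.3 we combine these one-directional rules into an avoshift.

### 4.1 The rules

Choose an even $m>0$ such that $N=M^m$ has eigenvalues $\lambda\ge100$ and $1/\lambda$. Its expanding eigenvector is $(\alpha,1)$ with $\alpha$ irrational. Put $\xi(v)=v_1-\alpha v_2$ and $\eta(v)=v_2$. Then
$$\xi(Nv)=\xi(v)/\lambda,\qquad \eta(Nv)=\lambda\eta(v)+\xi(v)\eta(Ne_1).$$
Hence for every sufficiently large integer $h$ there is $K$ such that
$$\eta(s)=h,\ |\xi(s)|\le30\quad\Longrightarrow\quad h\le\eta(Ns)\le K.\tag{3}$$

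Fix such an $h$, and define the finite sets
$$S=\{s\in\mathbb Z^2:\eta(s)=h,\ |\xi(s)|\le2\},$$
$$Q=\{q\in\mathbb Z^2:0\le\xi(q)<1,\ 0<\eta(q)\le K\}.$$
The set $N^{-1}Q$ consists of the lattice points of a parallelogram cut from a strip parallel to $(\alpha,1)$. The strip has horizontal width $\lambda$, and the length of the parallelogram tends to infinity with $K$. Enlarge $K$ so that
$$N^{-1}Q\text{ contains 30 consecutive sites in each of $h$ consecutive rows.}\tag{4}$$

A *grid* is a map $z:G\to\mathbb Z/10\times\mathbb Z/h$ with $z_{ge_i}=z_g+e_i$ for $i=1,2$. A row is *active* if the second coordinate of $z$ vanishes on it. A site is *marked* if $z$ vanishes there. So every $h$-th row is active, and every tenth site of an active row is marked.

Each site is blank or holds a *token* $(q,\ell,s)\in Q\times\{1,2\}\times(S\cup\{*\})$. For a token at site $v$ of slice $k$:

* its *target* is the site $p=N^{-1}(v+q)$ of the *parent slice* $k-m$;
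* it has $\ell$ *lives*;
* if $s\ne*$, it records an undirected *edge* between $v-s$ and $v$.

As a group element, the target of a token at $g$ is $gqt^{-m}$.

Inactive rows are blank. The active row $j+h$ is computed from row $j$ and the parent slice in three steps.

**Step 1: update targets.** Consider a token at $v$ in row $j$, with target $p$. Its new target $p'$ is chosen as follows.

* If $\eta(Np)>j+h$, put $p'=p$.
* Otherwise, if an edge of the parent slice joins $p$ to a token site in $p+S$, let $p'$ be that site.
* Otherwise the token loses a life. If it has none left, it dies. If it has one left, it *hops*: $p'$ is a token site of the parent slice with $\eta(p'-p)=h$ and $0\le\xi(p'-p)<30$.

**Step 2: move.** A surviving token claims the unique site $v'$ of row $j+h$ with $0\le\xi(Np'-v')<1$. If no other token claims $v'$, it moves there, with target $p'$, and records the edge from $v$. Otherwise there is a *collision*, and all claimants are deleted.

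The new state belongs to the alphabet. Indeed, $Np'-v'\in Q$: this is immediate if $p'=p$, and otherwise follows from $j<\eta(Np)\le j+h$ and (3). Also $|\xi(v'-v)|<1+30/\lambda<2$, so $v'-v\in S$.

**Step 3: create tokens.** Let $v$ be a marked site of row $j+h$. If no token has moved to a site of that row at distance less than $10$ from $v$, a token is *born* at $v$. It has two lives and $s=*$. Its target is a token site of the parent slice in $N^{-1}(v+Q)$.

Whenever there is a choice, take the lexicographically first site. If no site is available for a hop, delete the token. If no target is available at a birth, create the token anyway, with a fixed $q\in Q$.

Write $a_g$ for the token or blank at $g$. The three steps give a local equation
$$a_g=f(z_g,\ a|_{gC'},\ a|_{gC''}),$$
where $C'\subset\{u\in\mathbb Z^2:\eta(u)=-h\}$ and $C''\subset t^{-m}\mathbb Z^2$ are finite and $f$ is defined on all inputs.

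We need four versions $f_{\sigma\tau}$, indexed by signs, with $f_{++}=f$.

* For $\sigma=-$, replace $\eta$ by $-\eta$, so that tokens travel down the rows.
* For $\tau=-$, replace $t,M$ by $t^{-1},M^{-1}$, with the corresponding $\xi$.

Use the same $h$ in all four, and let the alphabet contain the four kinds of tokens. In its own slice, a rule ignores tokens of other kinds. In the parent slice it reads only token positions and edges, and it does so for both kinds with its own sign $\tau$. Denote its input sets by $C'_{\sigma\tau}$ and $C''_{\sigma\tau}$.

### 4.2 There are no periodic solutions

**Lemma 5.** *Fix a grid $z$, a sign $\tau$, and a sign $\sigma(k)$ for each slice. Suppose $a$ satisfies $f_{\sigma(k)\tau}$ throughout slice $k$, for every $k$. Then $(z,a)$ is not invariant under $n\mathbb Z^2$ for any $n\ge1$.*

*Proof.* By symmetry, assume $\tau=+$. In slice $k$, read $\eta$ with the sign $\sigma(k)$. The tokens and edges of a slice form disjoint paths, possibly single sites, that run through consecutive active rows.

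*Targets exist.* Any 30 consecutive sites of an active row contain a token, by Step 3 applied to the marked site among the middle ten. By (4), every newborn therefore targets a token site. A target is kept for at most $K/h$ steps, and every replacement is a token site. So all targets are token sites. In particular they lie in active rows, and hops are always possible.

*Paths are almost straight.* Let $\omega_i$ be the supremum of $|\xi(v-v')|$ over all slices and all $v,v'$ at most $i$ steps apart on one path. Then $\omega_i\le2i<\infty$.

A token hops at most once. So during $i$ steps its target moves along at most two parent paths, for at most $i$ steps on each, and the hop changes $\xi$ by less than $30$. Since $\xi(Np-v)\in[0,1)$ throughout,
$$\omega_i\le1+\frac{2\omega_i+30}{\lambda}.$$
As $\lambda\ge100$, this gives $\omega_i<2$. Thus any two values of $\xi$ on one path differ by less than $2$.

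Now suppose that $(z,a)$ is invariant under $n\mathbb Z^2$. This lattice is $M$-invariant, so every slice is $n\mathbb Z^2$-periodic.

*Paths are finite.* An infinite path contains two sites that differ by some nonzero $u\in n\mathbb Z^2$. Its translate by $u$ is a path meeting it, so the path is $u$-invariant. Since $\alpha$ is irrational, $\xi(u)\ne0$. This contradicts the bound on $\xi$.

*There are no collisions.* Suppose two distinct paths meet the same row. Both begin with a birth. In the row of the later birth they are at distance at least $10$, so in every common row they are at distance more than $6$. A claimed site differs from the current site by at most $2$ in $\xi$. Hence their claims are distinct.

*Counting.* Let $c_k$ be the number of paths in slice $k$ modulo $n\mathbb Z^2$. Then $1\le c_k\le n^2$. Each path ends because both lives have been lost, at two different sites. So slice $k$ has $2c_k$ losses of a life modulo $n\mathbb Z^2$.

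When a token at $v$ loses a life, its target $p$ is the last site of a parent path in the direction of travel $\sigma(k)$. There are $c_{k-m}$ such sites modulo $n\mathbb Z^2$. Moreover, $p$ determines $v$. The row of $v$ is the unique active $j$ with $j<\eta(Np)\le j+h$, and its position in that row is fixed by $0\le\xi(Np-v)<1$.

The injection $v\mapsto p$ sends $v+Nu$ to $p+u$ for $u\in n\mathbb Z^2$, so it remains injective modulo $n\mathbb Z^2$. Therefore
$$2c_k\le c_{k-m}\qquad\text{for all }k\in\mathbb Z.$$
This contradicts $1\le c_k\le n^2$. ∎

### 4.3 The avoshift

A symbol is now a tuple $(z_g,\sigma_g,\tau_g,a_g)$, where $\sigma_g,\tau_g$ are signs ordered by $-<+$.

The *inputs* of $g$ are the sites in $gC'_{\sigma_g\tau_g}\cup gC''_{\sigma_g\tau_g}$. Call $g$ *enforced* if $\tau$ equals $\tau_g$ on all its inputs and $\sigma$ equals $\sigma_g$ on $gC'_{\sigma_g\tau_g}$. Let $X$ be the SFT given by the following constraints at every $g$:

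* (X1) $z_{ge_i}=z_g+e_i$ for $i=1,2$.
* (X2) $\sigma_g\le\sigma_{gs}$ for $s\in\{e_2,e_1+e_2\}$.
* (X3) $\tau_g\le\tau_{gs}$ for $s\in\{t,te_1,te_2\}$.
* (X4) If $g$ is enforced, then $a_g$ is given by $f_{\sigma_g\tau_g}$.

The sites of the constraint (X4) are $g$ and its inputs.

**Lemma 6.** *Let $U$ be $D$ or $D\cup\{1\}$, where $D$ is an inductive interval. If a pattern on $U$ satisfies every constraint whose sites all lie in $U$, then it extends to a point of $X$.*

*Proof.* The definition of inductive intervals gives three properties of $U$.

* A slice strictly between two slices that meet $U$ is contained in $U$.
* Within a slice, a row strictly between two rows that meet $U$ is contained in $U$.
* The intersection of $U$ with each slice is empty or connected by steps $\pm e_1,\pm e_2$.

By the third property, $z$ extends to a grid.

For $g\notin U$, set $\tau_g=+$ if $U$ meets a strictly lower slice, and $\tau_g=-$ otherwise. To check (X3), suppose $\tau_g=+$ and that $g,gs$ are not both in $U$. If $g\in U$, then $\tau_{gs}=+$ by definition. If $g\notin U$, then $U$ meets a lower slice. By the first property it meets no higher slice, so $gs\notin U$, and again $\tau_{gs}=+$.

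Similarly, for $g\notin U$, set $\sigma_g=+$ exactly when $U$ meets a strictly lower row of the same slice. The same argument gives (X2).

We claim that a site $g\in U$ with an input $g'\notin U$ is not enforced. Suppose first that $g'$ is in another slice.

* If $\tau_g=+$, that slice is lower. By the first property, $U$ meets no slice below it, so $\tau_{g'}=-$.
* If $\tau_g=-$, that slice is higher, so $\tau_{g'}=+$.

If $g'$ is in the same slice, the same reasoning with rows gives $\sigma_{g'}\ne\sigma_g$. This proves the claim. So (X4) holds at all sites of $U$, however we extend $a$.

It remains to solve the equations at enforced sites outside $U$. Draw an arrow from each enforced site to each of its inputs. This graph has no directed cycle. Along a cycle $\tau$ would be constant, so all changes of slice would have the same direction, and there could be none. Then $\sigma$ would be constant, and the row index would be strictly monotone.

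The rules are defined on all inputs. Hence any finite set of these equations can be solved in dependency order, without changing $a|_U$. Compactness gives a simultaneous solution. ∎

Taking $U=\emptyset$ shows that $X$ is nonempty. By Lemma 6, whether a symbol at $1$ validly extends a valid pattern on $D$ depends only on the finitely many constraints involving $1$. So $X$ is an avoshift.

Suppose $x\in X$ has a finite orbit. Then it is fixed by a normal subgroup $\Gamma$ of finite index, and descends to a function on $G/\Gamma$. Every element of this quotient has finite order, so the inequalities (X2) and (X3) are equalities.

The elements in (X3) generate $G$, and those in (X2) generate $\mathbb Z^2$. Thus $\tau$ is constant and $\sigma$ is constant on each slice, so every site is enforced. Since $\Gamma$ contains some $n\mathbb Z^2$, this contradicts Lemma 5.

### 4.4 There is no NCA representation

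Any finite block of consecutive slices carries a valid pattern that is invariant under some $n\mathbb Z^2$. To construct one, take a grid, set $\sigma=\tau=+$, and leave the first $m$ slices blank. In each later slice, the rule computes rows from earlier rows and from doubly periodic input. It preserves a horizontal period, so by the pigeonhole principle it has a doubly periodic solution. Lemma 6 shows that the resulting pattern is valid.

Consequently, every conjugate $X'$ of $X$ has a point with an $n\mathbb Z^2$-periodic slice, for some $n$.

Suppose $X'$ were an NCA spacetime, meaning that the choices at $g$ are read from $gW$ for a finite set $W$ in $t^{-1}\mathbb Z^2$ (or in $t\mathbb Z^2$). Always making the first available choice maps $n\mathbb Z^2$-periodic slices to $n\mathbb Z^2$-periodic slices. There are finitely many of these, so this map has a cycle. The cycle gives a point fixed by $n\mathbb Z^2$ and by a nonzero power of $t$. Its orbit is finite, a contradiction. Theorem B is proved. ∎

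## 5. Proof of Theorem C

Let $Z\subset A^{\mathbb Z^d}$ be defined by a finite set $\mathcal F$ of forbidden patterns. For $s\in\{\pm1\}^d$, let $O_s=\{v\in\mathbb Z^d:s_iv_i\ge0\text{ for all }i\}$.

A set that meets every orthant $v+O_s$ has $v$ in its convex hull. To see this, pick a point in each orthant and pair the points whose sign vectors differ only in the last entry. Intersect the joining segments with the last coordinate hyperplane through $v$, and apply induction in $\mathbb R^{d-1}$.

Add to $A$ one new symbol for each nonempty subset of $\{\pm1\}^d$. For a pattern $p$, let $E_s(p)$ be the set of sites carrying a new symbol that contains $s$. Define
$$\widehat Z=\{x:\ x\text{ contains no pattern of }\mathcal F,\text{ and }E_s(x)+O_s\subset E_s(x)\text{ for all }s\}.$$
Its points without new symbols are exactly the points of $Z$.

**The avo property.** A pattern $p$ on a convex set $U$ is valid if and only if it contains no pattern of $\mathcal F$ and
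$$(E_s(p)+O_s)\cap U\subset E_s(p)\qquad\text{for all }s.\tag{5}$$
Necessity is clear. For sufficiency, put
$$E_s=(E_s(p)+O_s)\cup\{v:(v+O_s)\cap U=\emptyset\}.$$
Then $E_s+O_s\subset E_s$ and $E_s\cap U=E_s(p)$. By the observation on orthants, every $v\notin U$ lies in some $E_s$. Give it the symbol $\{s:v\in E_s\}$. Letters of $A$ now occur only in $U$, so the resulting configuration belongs to $\widehat Z$.

Let $D\not\ni0$ and $D\cup\{0\}$ be convex, and add a symbol at $0$ to a valid pattern on $D$. The new conditions from $\mathcal F$ involve a bounded set of sites. The new conditions from (5) compare $0$ with sites of $D\cap O_s$ and $D\cap(-O_s)$.

Since (5) already holds on $D$, it suffices to compare $0$ with those sites of these sets that are minimal in coordinatewise absolute value. There are finitely many by Dickson's lemma. Hence $\widehat Z$ is a convex avoshift.

**Invariant measures.** Under an invariant probability measure, the events $\{v\in E_s(x)\}$ and $\{v+s_ie_i\in E_s(x)\}$ have equal probability, and the first is contained in the second. So almost surely every $E_s(x)$ is $\emptyset$ or $\mathbb Z^d$. Thus almost surely $x\in Z$, or $x$ is a constant configuration of a new symbol.

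**Entropy.** The variational principle gives $h_{\rm top}(\widehat Z)=h_{\rm top}(Z)$. Convex avoshifts are SFTs by Proposition 3, so the two classes have the same entropies. For $d\ge2$, Hochman and Meyerovitch [HM] proved that the entropies of $\mathbb Z^d$-SFTs are exactly the nonnegative right recursively enumerable numbers.

**Factors.** Suppose $\phi$ is a factor map from $\widehat Z$ onto a full shift with at least two symbols. By amenability, the uniform Bernoulli measure lifts to an invariant measure on $\widehat Z$. The lift has no atoms, so it is carried by $Z$. The closed set $\phi(Z)$ therefore has full Bernoulli measure, and is the whole full shift.

For every $d\ge2$, Boyle, Pavlov and Schraudner [BPS] constructed $\mathbb Z^d$-SFTs of arbitrarily large entropy with no nontrivial full shift factor. Taking such a $Z$ completes the proof. ∎

## 6. Proof of Theorem D

We use the ranking map of [S2], with an order on the group in place of an NCA.

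The inductive interval $P=\bigcup_i t_i^{(-\infty,-1]}G_{i-1}$ is a semigroup, and $G=P\sqcup\{1\}\sqcup P^{-1}$. So $g'\prec g\iff g'\in gP$ defines a total order. Let $k=|F_P|$. By Lemma 1, $F_P=F_C$ for some finite $C\subset P$.

Order the alphabet, and let $\phi(x)_g\in\{1,\dots,k\}$ be the rank of $x_g$ in $F_P(g^{-1}x)$. The map $\phi$ is continuous and equivariant.

Prescribe ranks at sites $g_1\prec\dots\prec g_n$, and start with any $x\in X$. For $i=1,\dots,n$, replace $x$ by a point that agrees with it on $g_iP$ and has the prescribed rank at $g_i$. This preserves the earlier ranks, because $\{g_j\}\cup g_jP\subset g_iP$ for $j<i$. So $\phi$ has dense image, and by compactness it is onto. In particular $h_{\rm top}(X)\ge\log k$.

Conversely, fill a finite set $E\subset G$ in increasing order. At each site $g$ with $gC\subset E$ there are at most $k$ choices. Hence
$$\bigl|X|_E\bigr|\le k^{|E|}\,|A|^{|\{g\in E:\ gC\not\subset E\}|}.$$
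Along a Følner sequence this gives $h_{\rm top}(X)\le\log k$. ∎
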